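# Maximal Sobolev regularity without convexity: Meyer's inequalities for the $P(\phi)_2$ field in infinite volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\nu$ be a probability measure on a separable Banach space, differentiable along a Hilbert space $H$, and let $L_\nu$ be the operator associated with the form $\int|\nabla_Hu|^2d\nu$. We show that $\lambda-L_\nu$ is an isomorphism of $W^{k+2,p}$ onto $W^{k,p}$, for every $k$ and every $1<p<\infty$, if the derivatives of the drift are dominated by functions that satisfy local Hardy inequalities. The constants are dimension-free. No convexity, curvature bound or spectral gap is required. We verify the hypothesis for the $P(\phi)_2$ Euclidean field, for every polynomial bounded from below, uniformly in the volume and in the infinite volume limit.

## 1. Introduction

Consider a separable Banach space $X$, a separable Hilbert space $H$ continuously embedded in $X$, an orthonormal basis $\{e_i\}$ of $H$, and a Borel probability measure $\nu$ on $X$. We assume that there are functions $\beta_i\in\bigcap_{q<\infty}L^q(X,\nu)$ such that
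$$\int_X\partial_i\varphi\,d\nu=\int_X\varphi\,\beta_i\,d\nu\tag{1.1}$$
for all smooth cylindrical $\varphi$, where $\partial_i$ is the derivative along $e_i$. The basic case is a weighted Gaussian measure $\nu=Z^{-1}e^{-U}\mu$. There $H$ is the Cameron–Martin space of $\mu$ and $\beta_i=\hat e_i+\partial_iU$. Gibbs measures in infinite volume also satisfy (1.1), although they usually have no density with respect to a Gaussian measure.

Write $\nabla$ for the gradient along $H$, $\delta$ for its adjoint, and $L_\nu=-\delta\nabla$. Our subject is the equation
$$\lambda u-L_\nu u=f,\qquad\lambda>0,\quad f\in L^p(X,\nu).\tag{1.2}$$
By its solution we mean $u=R(\lambda,L_\nu)f$, where the resolvent is taken in $L^p$. For $p\ge2$ this is the usual weak solution.

For Gaussian $\nu$ the regularity of $u$ is completely described by Meyer's inequalities [Me], on which the Malliavin calculus is built: the domain of $(1-L_\nu)^{k/2}$ in $L^p$ is $W^{k,p}$. Much less is known for other measures. In $\mathbb R^n$, conditions on the weight under which $D(L_\nu)=W^{2,p}$ are given in [MPRS], and higher order norms are compared in [WZ]. In infinite dimension, Da Prato and Lunardi [DL] and Cappa and Ferrari [CF] proved $W^{2,2}$ regularity for convex weights. The equality $D(L_\nu)=W^{2,2}$ is obtained in [CF] when the Hessian of $U$ is also bounded; see [ACF] for further domain characterizations in $L^2$.

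The dimension-free results for $p\ne2$ mostly concern the first order Riesz transform $\nabla(1-L_\nu)^{-1/2}$. The obstacle method of [OSS] bounds it for $p<2$ with no curvature assumption [CJLL, BHV]. For $p>2$ the known approaches use a lower bound on the curvature [Ba], a pointwise gradient estimate [CDLY], or a logarithmic Sobolev inequality with exponentially integrable curvature [Sh]. The first approach covers compact spin systems [Yo] and the one-dimensional field $P(\phi)_1$ [Ka].

The two-dimensional field $P(\phi)_2$ presents two obstructions. Wick ordering leaves its Hessian without any lower bound. Moreover, the model has phase transitions [GJ], so one cannot rely on a logarithmic Sobolev inequality that is uniform in the volume. We replace both properties by the following local condition, in which $m\ge1$ is an integer.

**Hypothesis 1.1.** Each $\beta_i$ belongs to $W^{m,2}$. There are countably many bounded operators $P_\alpha$ on $H$, functions $\Theta_\alpha\in W^{1,2}$ with $\Theta_\alpha\ge1$, a constant $c_0$ and a function $c(\cdot)$ with the following properties.

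(i) $\sum_\alpha|P_\alpha h|^2\le c_0|h|^2$ for $h\in H$, and for each $i$ only finitely many $P_\alpha e_i$ are nonzero.

(ii) For $1\le k\le m$ and every finite sum $h=\sum h_ie_i$,
$$\Big|\sum_ih_i\nabla^k\beta_i\Big|^2\le c_0\sum_\alpha\Theta_\alpha^{2k+2}|P_\alpha h|^2\qquad\nu\text{-a.e.}$$

(iii) $|\nabla\Theta_\alpha|\le c_0\Theta_\alpha^2$ for every $\alpha$.

(iv) $\|\Theta_\alpha g\|_2\le\varepsilon\|\nabla g\|_2+c(\varepsilon)\|g\|_2$ for all $\alpha$, $\varepsilon>0$ and $g\in W^{1,2}$.

A weight with bounded Hessian corresponds to $m=1$, a single operator $P=I$, and $\Theta=1$. In general $P_\alpha$ localizes to a cell of the underlying space, and $\Theta_\alpha$ measures the size of the interaction in that cell. The Hardy inequality (iv) is required for one cell at a time, so $\sup_\alpha\Theta_\alpha$ may be infinite almost everywhere.

We prove two theorems. The Sobolev spaces in their statements are defined in Section 2.

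**Theorem 1.2.** *Assume Hypothesis 1.1 and let $1<p<\infty$. There is a constant $C$, depending only on $m,p,c_0$ and $c(\cdot)$, such that:*

*(a) For $0\le k\le m+2$, the domain of $(1-L_\nu)^{k/2}$ in $L^p$ is $W^{k,p}$, and*
$$C^{-1}\|(1-L_\nu)^{k/2}u\|_p\le\sum_{j=0}^k\|\nabla^ju\|_p\le C\|(1-L_\nu)^{k/2}u\|_p.$$

*(b) For $0\le k\le m$, the operator $\delta$ maps $W^{k+1,p}(H)$ into $W^{k,p}$ with norm at most $C$.*

*(c) For $0\le k\le m$ and $f\in W^{k,p}$, the solution of (1.2) satisfies*
$$\|u\|_{W^{k+2,p}}\le C(1+\lambda^{-1})\|f\|_{W^{k,p}}.$$

Now let $\mu$ be the free field of unit mass on $\mathbb R^2$, so that $H=H^1(\mathbb R^2)$. Let $P$ be a real polynomial of even degree $d\ge2$ with positive leading coefficient. For a measurable, compactly supported $\kappa:\mathbb R^2\to[0,1]$ set
$$\nu_\kappa=Z_\kappa^{-1}\exp\Big(-\int_{\mathbb R^2}\kappa\,{:}P(\phi){:}\,d\xi\Big)\mu.\tag{1.3}$$
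An *infinite volume limit* is a weak limit of measures $\nu_{\kappa_n}$, with $\kappa_n=1$ on balls that increase to $\mathbb R^2$. Such limits exist for every $P$.

**Theorem 1.3.** *The conclusions of Theorem 1.2 hold, for every $k$ and every $1<p<\infty$, for all the measures $\nu_\kappa$ and all their infinite volume limits. The constants depend only on $k$, $p$ and $P$.*

There is no restriction on the coupling, so critical points and the region of phase coexistence are included. We know of no earlier volume-independent bound for these measures with $p>2$, even for the first order Riesz transform. As in [CF], the gradient is the Cameron–Martin one; the dynamics driven by space-time white noise is not treated here.

Section 2 fixes the notation. Section 3 turns (iv) into Hardy inequalities of every order in $L^p(\ell^2)$. Section 4 shows that the equation can be differentiated, without assuming that cylindrical functions are an operator core. Theorem 1.2 is proved in Section 5, where we reach the exponents $p>2$ by applying the obstacle method to $\delta$. Theorem 1.3 is proved in Section 6. Its main step is a Hardy inequality with volume-independent constants, obtained from a Lipschitz envelope along $H$. Section 7 treats convex polynomial weights and lattice Gibbs measures at any temperature.

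## 2. Notations and preliminaries

The letter $E$ denotes a separable Hilbert space, and $|\cdot|$ denotes any Hilbert norm. Tensor products carry the Hilbert–Schmidt norm. We write $\|\cdot\|_p$ for the norm of $L^p(E)=L^p(X,\nu;E)$. Throughout, $1<p<\infty$ and $p'=p/(p-1)$. A *cylindrical function* is a function $\varphi(x_1^*(x),\dots,x_n^*(x))$ with $\varphi\in C_b^\infty(\mathbb R^n)$ and $x_j^*\in X^*$.

By (1.1), the gradient on $E$-valued cylindrical functions is closable in $L^p(E)$. For $p\le2$ we let $W^{1,p}(E)$ be the domain of its closure. For $p>2$ we let it be the set of $u\in W^{1,2}(E)$ with $u,\nabla u\in L^p$. Then we set
$$W^{k+1,p}(E)=\{u\in W^{1,p}(E):\nabla u\in W^{k,p}(H\otimes E)\}.$$
For the smooth weighted Gaussian measures considered below, these spaces are the completions of the cylindrical functions (Remark 5.5). We use freely the chain and product rules in $W^{1,2}$, and the fact that $\nabla u=0$ a.e. on $\{u=0\}$.

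Put $A=-L_\nu$ and $\Lambda=(1+A)^{1/2}$. Both act componentwise on $E$-valued functions. For $s\in\mathbb R$ let $\mathcal H^{s,p}(E)=\Lambda^{-s}L^p(E)$, completed if $s<0$, with norm $\|u\|_{s,p}=\|\Lambda^su\|_p$. Its dual is $\mathcal H^{-s,p'}(E)$, and $\mathcal H^{1,2}=W^{1,2}$. The space $\mathcal C=\bigcap_{s,p}\mathcal H^{s,p}$ contains $e^{-tA}L^\infty$ for $t>0$, so it is dense in each $\mathcal H^{s,p}$.

We need three classical facts.

**(F1)** Since $e^{-tA}$ is a symmetric Markov semigroup, $\|\Lambda^{iy}\|_{L^p\to L^p}\le C_pe^{\pi|y|}$, with $C_p$ depending only on $p$ [St, Co]. Hence the spaces $\mathcal H^{s,p}$ form a complex interpolation scale, with constants independent of $\nu$.

**(F2)** A bounded operator $L^p(E_1)\to L^p(E_2)$ extends to $L^p(E_1\otimes E)\to L^p(E_2\otimes E)$, and its norm grows by at most a factor $C_p$. This is the Marcinkiewicz–Zygmund theorem.

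**(F3)** Formula (1.1) implies that the conditional measures of $\nu$ on almost all lines parallel to $e_i$ have absolutely continuous densities $\varrho$, with $\partial_i\varrho=-\beta_i\varrho$ [Bo2, Chapter 3]. By cylindrical approximation, every $u\in W^{1,2}$ then has a version that is locally absolutely continuous on $\{\varrho>0\}$ on almost every line, with derivative $\partial_iu$.

Finally, if $g\in D(A)$ and $\psi\in W^{1,2}$ is bounded with bounded gradient, testing $Ag$ against $\psi^2g$ gives
$$\|\nabla(\psi g)\|_2^2=\int\psi^2g\,Ag\,d\nu+\|g\nabla\psi\|_2^2.\tag{2.1}$$

Hypothesis 1.1 is in force in Sections 3–5. Constants there depend only on its data and on the indices and exponents involved. The one exception is the proof of Proposition 4.1, whose conclusion is qualitative.

## 3. Hardy inequalities of higher order

**Proposition 3.1.** *For all integers $n\ge1$, all $\varepsilon>0$ and all $\alpha$,*
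$$\|\Theta_\alpha^ng\|_2\le\varepsilon\|g\|_{n,2}+C_\varepsilon\|g\|_2,\qquad g\in\mathcal H^{n,2}.$$
*In particular $\sup_\alpha\|\Theta_\alpha\|_q\le C_q$ for every $q<\infty$.*

*Proof.* The case $n=1$ is (iv). Let $n\ge2$ and $\theta=\min(\Theta_\alpha,R)$ with $R\ge1$. By (2.1) with $\psi=\theta^{n-1}$, and by (iii),
$$\|\nabla(\theta^{n-1}g)\|_2^2\le\|\theta^ng\|_2\|\theta^{n-2}Ag\|_2+C\|\theta^ng\|_2^2.$$
Applying (iv) to $\theta^{n-1}g$ we find
$$\|\theta^ng\|_2\le\varepsilon\|\theta^{n-2}Ag\|_2+C\varepsilon\|\theta^ng\|_2+c(\varepsilon)\|\theta^{n-1}g\|_2.$$
Take $C\varepsilon\le1/4$ and use $c(\varepsilon)\theta^{n-1}\le\theta^n/4+C_\varepsilon$. Letting $R\to\infty$ gives
$$\|\Theta_\alpha^ng\|_2\le2\varepsilon\|\Theta_\alpha^{n-2}Ag\|_2+C_\varepsilon\|g\|_2.$$
The inequality follows by induction on $n$. For the last assertion take $g=1$. ∎

In $L^2$ these inequalities can be summed over $\alpha$. For other exponents we interpolate, as is done for powers of a Schrödinger potential in [AB]. Having all orders in $L^2$ allows us to reach every $p$.

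**Proposition 3.2.** *For all integers $n\ge1$, all $\varepsilon>0$ and all $g=(g_\alpha)\in\mathcal H^{n,p}(\ell^2(E))$,*
$$\Big\|\Big(\sum_\alpha\Theta_\alpha^{2n}|g_\alpha|^2\Big)^{1/2}\Big\|_p\le\varepsilon\|g\|_{n,p}+C_\varepsilon\|g\|_p.$$

*Proof.* Choose an integer $N>n$ so large that
$$\frac1p=\Big(1-\frac nN\Big)\frac1q+\frac n{2N}$$
for some $q\in(1,\infty)$. Split $v\in\mathcal H^{N,2}$ as $v'+v''$, where $v'=1_{[1,T]}(\Lambda)v$. Proposition 3.1 gives
$$\|1_{\{\Theta_\alpha>R\}}\Theta_\alpha^Nv\|_2\le R^{-1}\|\Theta_\alpha^{N+1}v'\|_2+\|\Theta_\alpha^Nv''\|_2\le\Big(\frac{CT}R+\varepsilon+\frac{C_\varepsilon}{T^N}\Big)\|v\|_{N,2}.$$
Optimizing in $\varepsilon$ and $T$ bounds the last factor by a number $\eta(R)$, independent of $\alpha$, that tends to $0$ as $R\to\infty$.

For $R'>R$ consider the analytic family
$$(T_zg)_\alpha=1_{\{R<\Theta_\alpha<R'\}}\Theta_\alpha^z\Lambda^{-z}g_\alpha,\qquad0\le\operatorname{Re}z\le N.$$
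On the line $\operatorname{Re}z=N$ its norm in $L^2(\ell^2(E))$ is at most $\eta(R)$. On the line $\operatorname{Re}z=0$ its norm in $L^q(\ell^2(E))$ is at most $C_qe^{\pi|z|}$, by (F1) and (F2). Stein's interpolation theorem yields $\|T_n\|_{L^p\to L^p}\le C\eta(R)^{n/N}$.

Let $R'\to\infty$ and then take $R$ large. The terms with $\Theta_\alpha\le R$ contribute at most $R^n\|g\|_p$. ∎

## 4. The commutation formula

Applying (1.1) twice gives
$$\int\varphi\,\partial_j\beta_i\,d\nu=\int(\beta_i\beta_j\varphi-\partial_i\partial_j\varphi)\,d\nu,$$
so $\partial_j\beta_i=\partial_i\beta_j$. For a vector field $F=\sum F_ie_i$ with finitely many components, put
$$VF=\sum_iF_i\nabla\beta_i.$$
For a weighted Gaussian measure this is $V=I+\nabla^2U$. By (i), (ii) and Proposition 3.2 with $g_\alpha=P_\alpha F$,
$$\|VF\|_p\le\varepsilon\|F\|_{2,p}+C_\varepsilon\|F\|_p.\tag{4.1}$$
So $V$ extends to $\mathcal H^{2,p}(H)$. It is symmetric, and by the Kato–Rellich theorem $A+V$ is self-adjoint in $L^2(H)$ with domain $\mathcal H^{2,2}(H)$.

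**Proposition 4.1.** *If $u\in\mathcal H^{3,2}$, then $\nabla u\in\mathcal H^{2,2}(H)$ and*
$$(A+V)\nabla u=\nabla Au.\tag{4.2}$$

*Proof.* We use Nirenberg's difference quotients, with cutoffs adapted to the measure. Let $\mathcal B=\{u\in D(A):u,Au\in L^\infty\}$. Fix $i$ and put
$$M=\Big(1+\beta_i^2+\sum_{\alpha:\,P_\alpha e_i\ne0}\Theta_\alpha^2\Big)^{1/2}.$$
Then $M\in L^4$ and $|\nabla M|\le CM^2$. Formula (2.1) with $\psi=\min(M,R)$, $R\to\infty$, shows that
$$M\nabla u\in L^2(H)\qquad\text{for }u\in\mathcal B.\tag{4.3}$$

*Step 1: translations.* Let $\zeta=c/M$, with $c\in(0,1]$ chosen so that $|\nabla\zeta|\le1$. With $\varrho$ as in (F3), set $\zeta=0$ on $\{\varrho=0\}$. On almost every line, $\zeta$ is $1$-Lipschitz on each component of $\{\varrho>0\}$, and there $|\partial_i\log\varrho|\le1/\zeta$. Hence $\zeta$ tends to $0$ at the finite endpoints of these components. It is therefore $1$-Lipschitz on the whole line.

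Write $\tau_sg=g(\cdot+se_i)$, $D_sg=(\tau_sg-g)/s$ and $\rho_s=\tau_s\varrho/\varrho$. Where $|s|\le\zeta/2$ we have
$$e^{-1}\le\rho_s\le e,\qquad|\rho_s-1|\le C|s|/\zeta.\tag{4.4}$$
Let $\Omega_r=\{\zeta>r\}$ and $\eta_r=\min(1,(\zeta/r-1)_+)$, so that $|\nabla\eta_r|\le2\zeta^{-1}1_{\{r<\zeta<2r\}}$. If $|s|\le r/2$ and $g\in W^{1,2}$, then $\eta_r\tau_sg\in W^{1,2}$, with gradient $\eta_r\tau_s\nabla g+\tau_sg\nabla\eta_r$. This is clear for cylindrical $g$, and (4.4) extends it by density.

Suppose that $\varphi\in W^{1,2}$ vanishes outside $\Omega_r$ and that $|s|\le r/8$. Then $\tau_{-s}\varphi=\eta_{r/4}\tau_{-s}\varphi$ belongs to $W^{1,2}$. Testing $Au$ against $(\tau_{-s}\varphi-\varphi)/s$ gives
$$\int\Big\langle\rho_sD_s\nabla u+\frac{\rho_s-1}s\nabla u,\nabla\varphi\Big\rangle d\nu=\int Au\,\frac{\tau_{-s}\varphi-\varphi}s\,d\nu.\tag{4.5}$$
By integration along the lines, the right-hand side is at most $C\|Au\|_2\|\nabla\varphi\|_2$.

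*Step 2: if $u\in\mathcal B$, then $\partial_iu\in W^{1,2}$.* Take $v=\eta_rD_su$ and $\varphi=\eta_rv$. Then
$$\langle D_s\nabla u,\nabla\varphi\rangle=|\nabla v|^2-|D_su\,\nabla\eta_r|^2,\qquad|\nabla\varphi|\le|\nabla v|+|D_su\,\nabla\eta_r|.$$
Integration along the lines also gives $\|v\|_2+\|D_su\,\nabla\eta_r\|_2\le C\|M\partial_iu\|_2$. Thus (4.4) and (4.5) imply
$$\|v\|_{1,2}\le C\big(\|Au\|_2+\|M\nabla u\|_2\big),$$
with $C$ independent of $r$ and $s$. The claim follows by weak compactness, letting first $s\to0$ and then $r\to0$.

*Step 3: the differentiated equation.* Fix $\varphi\in W^{1,2}$ vanishing outside $\Omega_{2r}$. On that set, as $s\to0$, the field $D_s\nabla u=\nabla v$ converges weakly to $\nabla\partial_iu$, and $(\rho_s-1)/s$ converges boundedly a.e. to $-\beta_i$. So (4.5) becomes
$$\int\langle\nabla\partial_iu-\beta_i\nabla u,\nabla\varphi\rangle\,d\nu=-\int Au\,\partial_i\varphi\,d\nu.$$
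This extends to every bounded $\varphi\in W^{1,2}$, since $\eta_r\varphi\to\varphi$ in $W^{1,2}$.

If $\varphi\in\mathcal B$, then $\beta_i\varphi\in W^{1,2}$ by (4.3). Adding the identity $\int\langle\nabla u,\nabla(\beta_i\varphi)\rangle d\nu=\int\beta_i\varphi Au\,d\nu$, we obtain
$$\int\big(\partial_iu\,A\varphi+\varphi\langle\nabla u,\nabla\beta_i\rangle\big)d\nu=\int Au\,(\beta_i\varphi-\partial_i\varphi)\,d\nu.$$
For $u\in\Lambda^{-4}L^\infty$ the last integral equals $\int\varphi\,\partial_iAu\,d\nu$. With $F=\varphi e_i$ this reads
$$\int\langle\nabla u,(A+V)F\rangle\,d\nu=\int\langle\nabla Au,F\rangle\,d\nu.$$
By linearity and density the identity holds for all $u\in\mathcal H^{3,2}$ and $F\in\mathcal H^{2,2}(H)$. The self-adjointness of $A+V$ now gives the statement. ∎

## 5. Passing from $L^2$ to $L^p$

We say that $(S_t)$ holds for the exponent $p$ if
$$\|\nabla u\|_{t-1,p}\le C\|u\|_{t,p},\qquad u\in\mathcal C.$$
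By (F1), for fixed $p$ the set of such $t$ is an interval. By (F2), the property extends to $E$-valued functions.

### 5.1. Low orders

The next proposition is the obstacle argument of [OSS] and [CJLL]. The Hilbert-valued decomposition behind it, which goes back to Brezis and Strauss, can be found in [BHV]. We include a short proof.

**Proposition 5.1.** *Let $T:\mathcal H^{1,2}(E)\to L^2(E')$ be linear with norm $K$, and suppose that $Tw=0$ a.e. on $\{w=0\}$ for every $w$. Then $\|Tw\|_p\le C_pK\|w\|_{1,p}$ for $1<p\le2$.*

*Proof.* Given $f\in L^2(E)$ and $t>0$, let $w$ minimize the convex coercive functional
$$\tfrac12\|w\|_{1/2,2}^2+t\|w\|_1-\int\langle f,w\rangle\,d\nu.$$
The middle term is continuous on $L^2(E)$, so the sum rule for subdifferentials applies. It shows that $w\in\mathcal H^{1,2}(E)$ and $f=\Lambda w+g$, where $|g|\le t$ and $g=tw/|w|$ on $\{w\ne0\}$.

Let $\sigma=g/|g|$, with $\sigma=0$ where $g=0$. Then $\langle w,\sigma\rangle=|w|$. By subordination $e^{-s\Lambda}$ is a contraction of $L^1(E)$, so $\int\langle w-e^{-s\Lambda}w,\sigma\rangle d\nu\ge0$. Dividing by $s$ and letting $s\to0$ gives $\int\langle\Lambda w,\sigma\rangle d\nu\ge0$. Hence $\|g\|_1\le\|f\|_1$.

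Since $T\Lambda^{-1}f=Tw+T\Lambda^{-1}g$, we get
$$\nu(|T\Lambda^{-1}f|>Kt)\le\nu(w\ne0)+t^{-2}\|g\|_2^2\le2\|f\|_1/t.$$
The Marcinkiewicz interpolation theorem concludes the proof. ∎

The commutation formula shifts $(S_t)$ by two units.

**Proposition 5.2.** *For each $p$, $(S_0)$ implies $(S_2)$. Moreover, let $n\ge2$ and suppose that for all $p$ and $\varepsilon>0$*
$$\|VF\|_{n-2,p}\le\varepsilon\|F\|_{n,p}+C_\varepsilon\|F\|_{n-2,p}.\tag{5.1}$$
*Then, for each $p$, $(S_{n-1})$ implies $(S_{n+1})$, and $(S_{3-n})$ implies $(S_{1-n})$.*

*Proof.* For $\lambda\ge1$, the norm of $V(\lambda+A)^{-1}$ in $\mathcal H^{n-2,p}(H)$ is at most $2\varepsilon+C_\varepsilon/\lambda$. So, for large $\lambda$, the Neumann series for $R_\lambda=(\lambda+A+V)^{-1}$ converges both in $L^2(H)$ and as an operator from $\mathcal H^{n-2,p}(H)$ to $\mathcal H^{n,p}(H)$. By (4.2),
$$\nabla u=R_\lambda\nabla(\lambda+A)u,\qquad u\in\mathcal C.\tag{5.2}$$
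Thus $(S_{n-1})$ implies $(S_{n+1})$.

By symmetry and by (5.1) for the exponent $p'$, the operator $V$ is bounded from $\mathcal H^{2-n,p}(H)$ to $\mathcal H^{-n,p}(H)$. Since $\nabla u=(1+A+V)\nabla\Lambda^{-2}u$, it follows that $(S_{3-n})$ implies $(S_{1-n})$.

For $n=2$, inequality (5.1) is (4.1). So, for large $\lambda$, $R_\lambda$ maps $L^q$ into $\mathcal H^{2,q}$ for $q=p,p'$. By duality it maps $\mathcal H^{-2,p}$ into $L^p$, and by interpolation it maps $\mathcal H^{-1,p}$ into $\mathcal H^{1,p}$. Now (5.2) shows that $(S_0)$ implies $(S_2)$. ∎

**Proposition 5.3.** *Property $(S_t)$ holds for $-1\le t\le3$ and every $p$.*

*Proof.* By Proposition 5.2 with $n=2$, it suffices to prove $(S_1)$. For $p\le2$ this follows from Proposition 5.1 with $T=\nabla$. In particular $(S_0)$ holds for $p=2$, which means that $\delta$ is bounded from $\mathcal H^{1,2}(H)$ to $L^2$.

We claim that $\delta F=0$ a.e. on $\{F=0\}$ when $F\in\mathcal H^{1,2}(H)$. Let $\psi_\varepsilon=\min(1,(|F|/\varepsilon-1)_+)$. For cylindrical $\varphi$,
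$$\int\psi_\varepsilon\langle F,\nabla\varphi\rangle\,d\nu=\int\varphi\big(\psi_\varepsilon\,\delta F-\langle F,\nabla\psi_\varepsilon\rangle\big)d\nu.$$
Here $|\langle F,\nabla\psi_\varepsilon\rangle|\le2|\nabla F|1_{\{0<|F|\le2\varepsilon\}}$. Letting $\varepsilon\to0$ gives $\delta F=1_{\{F\ne0\}}\delta F$, as claimed.

Let $p>2$. Proposition 5.1 with $T=\delta$ gives $\|\delta F\|_{p'}\le C\|F\|_{1,p'}$. By duality this is $(S_0)$ for the exponent $p$. Proposition 5.2 yields $(S_2)$, and interpolation yields $(S_1)$. ∎

### 5.2. The general case

**Proposition 5.4.** *Let $n\ge2$, and suppose that $(S_t)$ holds for $2-n\le t\le n$ and all $p$. Then $W^{k,p}(E)=\mathcal H^{k,p}(E)$, with equivalent norms, for $0\le k\le n$ and all $p$.*

*Proof.* Let $1\le k\le n$. By duality from $(S_{2-k})$, the operator $\delta$ is bounded from $\mathcal H^{k-1,p}$ to $\mathcal H^{k-2,p}$. The identity $\Lambda^2=1+\delta\nabla$ holds on every $\mathcal H^{1,q}$, by density. Therefore, if $u\in\mathcal H^{1,q}$ for some $q$ and $u,\nabla u\in\mathcal H^{k-1,p}$, then $u\in\mathcal H^{k,p}$ and
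$$\|u\|_{k,p}\le C\big(\|u\|_{k-1,p}+\|\nabla u\|_{k-1,p}\big).$$
The reverse inequality is $(S_k)$.

For $k=1$ and $p\ge2$ this proves the assertion, with $q=2$. For $k=1$ and $p<2$ the two norms are equivalent on $W^{1,2}(E)$, which is dense in both spaces. The remaining cases follow by induction on $k$. ∎

*Proof of Theorem 1.2.* We show, by induction on $n\in\{3,\dots,m+2\}$, that $(S_t)$ holds for $2-n\le t\le n$ and all $p$. The case $n=3$ is Proposition 5.3. Assume the statement for some $n\le m+1$. By Proposition 5.2, it is enough to prove (5.1).

Let $F=\sum F_ie_i$ be a finite sum with $F_i\in\mathcal C$. For every $q$ we have $F_i\in W^{n,q}$ by Proposition 5.4, and $\nabla\beta_i\in W^{m-1,q}(H)$ by (ii) and Proposition 3.1. So we may apply the Leibniz rule to $VF$. Using (ii) on each tensor component, we get for $k\le n-2$
$$|\nabla^kVF|\le C\sum_{j=0}^k\Big|\sum_i\nabla^{j+1}\beta_i\otimes\nabla^{k-j}F_i\Big|\le C\sum_{j=0}^k\Big(\sum_\alpha\Theta_\alpha^{2(j+2)}|\nabla^{k-j}P_\alpha F|^2\Big)^{1/2}.$$
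Proposition 3.2, condition (i) and the induction hypothesis give
$$\|\nabla^kVF\|_p\le\sum_{j=0}^k\big(\varepsilon\|\nabla^{k-j}F\|_{j+2,p}+C_\varepsilon\|\nabla^{k-j}F\|_p\big)\le C\varepsilon\|F\|_{n,p}+C_\varepsilon\|F\|_{n-2,p}.$$
Since $W^{n-2,p}(H)=\mathcal H^{n-2,p}(H)$ and these fields $F$ are dense, (5.1) follows.

Thus $(S_t)$ holds for $-m\le t\le m+2$. Part (a) is Proposition 5.4, and part (b) is the dual of $(S_{-k})$. Part (c) follows from (a), because $\Lambda^2(\lambda+A)^{-1}$ has norm at most $2+\lambda^{-1}$ in $\mathcal H^{k,p}$. ∎

**Remark 5.5.** For a Gaussian measure $\mu$ write $\mathbb D^\infty=\bigcap_{k,p}W^{k,p}(X,\mu)$. Suppose that $\nu=Z^{-1}e^{-U}\mu$, with $U\in\mathbb D^\infty$ and $e^{-U}\in\bigcap_qL^q(\mu)$, and that Hypothesis 1.1 holds for all $m$. Then the cylindrical functions are dense in every $W^{k,p}(X,\nu)$, so our spaces agree with those of [CF].

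Indeed, take $u\in\mathcal C$ and $\psi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. Then $\psi(U/n)u\to u$ in $W^{k,p}(X,\nu)$. Each $\psi(U/n)u$ lies in $\mathbb D^\infty$, because $\mu$ and $\nu$ are comparable where $U$ is bounded and the usual definitions of the Gaussian Sobolev spaces agree [Bo1, Chapter 5]. Finally, by Hölder's inequality, cylindrical approximations in $\mathbb D^\infty$ converge in $W^{k,p}(X,\nu)$.

## 6. The $P(\phi)_2$ measures

In this section $X=\{\phi:(1+|\xi|^2)^{-1}\phi\in H^{-1}(\mathbb R^2)\}$, and $\mu$ is the centered Gaussian measure on $X$ with covariance $(1-\Delta)^{-1}$. We choose the basis $\{e_i\}$ of $H=H^1(\mathbb R^2)$ in $C_c^\infty(\mathbb R^2)$. We write $N$ for the number operator of $\mu$, $T_t=e^{-tN}$ for the Ornstein–Uhlenbeck semigroup, and $D$ for the gradient in the variable $\xi\in\mathbb R^2$. Constants may depend on $P$, but never on $\kappa$ or on the cell.

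Let $\chi_z=\chi(\cdot-z)$, $z\in\mathbb Z^2$, be a smooth nonnegative partition of unity, with $\chi$ supported in the unit ball. Let $\tilde\chi\in C_c^\infty$ equal $1$ on the ball of radius $2$, and put $P_zh=\tilde\chi(\cdot-z)h$. Then $\sum_z|P_zh|^2$ is comparable to $|h|^2$, and (i) holds. Set
$$U_z=\int\kappa\chi_z\,{:}P(\phi){:}\,d\xi,\qquad U=\sum_zU_z.$$

Let $\phi_n$ be the convolution of $\phi$ with a standard mollifier supported in the ball of radius $2^{-n}$, and define $U_{z,n}$ with $\phi_n$ in place of $\phi$. We use Nelson's classical estimates [Si, Chapter V], [GJ, Chapter 8]. The variables $U_z$ and $U_{z,n}$ lie in the sum of the Wiener chaoses of order at most $d$, and $e^{-U}\in\bigcap_qL^q(\mu)$. Moreover, for some $a>0$ and all $n\ge1$,
$$\sigma_n^2:=\int\phi_n(\xi)^2d\mu\le Cn,\qquad\|U_z-U_{z,n}\|_{L^2(\mu)}\le C2^{-2an}.\tag{6.1}$$
On a finite sum of chaoses all the norms $W^{k,p}(X,\mu)$ are equivalent.

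### 6.1. Finite volume

Let $\nu=\nu_\kappa$, $\ell=2\,d!$ and
$$\Theta_z=\Big(1+\sum_{k=2}^d|\nabla^kU_z|^{\ell/k}\Big)^{1/\ell}.$$
The functions $\Theta_z$ and $\beta_i=\hat e_i+\partial_iU$ belong to $\mathbb D^\infty$, hence to every $W^{k,p}(X,\nu)$. We have $|\nabla^kU_z|\le\Theta_z^k$ for all $k\ge2$, and differentiating the definition of $\Theta_z$ then gives (iii).

The derivatives of $U_z$ depend on each argument $h$ only through $P_zh$. So, for $k\ge1$ and $S\in H^{\otimes k}$,
$$|\langle\nabla^{k+1}U_z,h\otimes S\rangle|\le\Theta_z^{k+1}|P_zh|\,|(P_z\otimes I)S|.$$
Summing over $z$ with the Cauchy–Schwarz inequality gives (ii). The Gaussian term $\sum h_i\nabla\hat e_i=h$ is covered by $|h|^2\le C\sum_z|P_zh|^2$.

It remains to prove (iv). The first step is Nelson's stability argument applied to a shifted field, in the spirit of the variational approach of [BG].

**Proposition 6.1.** *Let $R\ge1$ and $K_z=R\Theta_z^2-NU_z$. There is a function $Q_z$ with $\|Q_z\|_{L^2(\mu)}\le C_R$ such that, for every $h\in H$,*
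$$K_z(\phi+h)\le Q_z(\phi)+|P_zh|\qquad\text{for }\mu\text{-a.e. }\phi.$$

*Proof.* The expression $K[W]=R\sum_{k=2}^d|\nabla^kW|-NW$ is subadditive in $W$, and $K_z\le Rd+K[U_z]$.

We have $N{:}\phi_n^j{:}=j\,{:}\phi_n^j{:}$ and
$$|\nabla^kU_{z,n}|\le\sigma_n^k\int\kappa\chi_z\,|{:}P^{(k)}(\phi_n){:}|\,d\xi.$$
Expanding the Wick powers and using Young's inequality, we obtain at every point of $X$
$$K[U_{z,n}]\le\int\kappa\chi_z\Big(-c\,\phi_n^d+C_R\sum_{j<d}n^{(d-j)/2}|\phi_n|^j\Big)d\xi\le C_Rn^{d/2}.\tag{6.2}$$

Next let $W_n=U_z-U_{z,n}$ and
$$q_n=\sum_{k=0}^d\big(|\nabla^kW_n|+|\nabla^kNW_n|\big),\qquad q=1+\sum_{n\ge1}2^{an}q_n.$$
By (6.1), $\|q\|_{L^2(\mu)}\le C$. Both $W_n$ and $NW_n$ are polynomials of degree at most $d$, and their derivatives depend on $h$ only through $P_zh$. Taylor's formula therefore gives, a.e. and for all $n$,
$$K[W_n](\phi+h)\le C_R\,2^{-an}q(\phi)(1+|P_zh|)^d.\tag{6.3}$$

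Given $\phi$ and $h$, take the least $n\ge1$ with $2^{an}\ge q(\phi)(1+|P_zh|)^d$. Adding (6.2) and (6.3) yields
$$K_z(\phi+h)\le C_R\big(1+\log q(\phi)+\log(1+|P_zh|)\big)^{d/2}\le C_R'\,q(\phi)+|P_zh|.\qquad∎$$

This allows us to integrate $K_z$ against any density, at a cost that involves only the part of its gradient near the cell $z$.

**Proposition 6.2.** *For every nonnegative $f\in W^{1,2}(X,\mu)$,*
$$\int K_zf\,d\mu\le C_R\int f\,d\mu+\int|P_z\nabla f|\,d\mu.$$

*Proof.* Let $H_0$ be the set of finite rational combinations of the $e_i$. Define the envelope
$$\Psi(\phi)=\sup_{h\in H_0}\big(K_z(\phi+h)-|P_zh|\big).$$
Then $K_z\le\Psi\le Q_z$, so $\Psi\in L^2(\mu)$. For $h\in H_0$ we have $|\Psi(\cdot+h)-\Psi|\le|P_zh|$ a.e. The same holds for every $h\in H$, since $h\mapsto\Psi(\cdot+h)$ is continuous in $L^1(\mu)$.

By Mehler's formula and the separability of $H$, for each $t>0$ we get, almost everywhere,
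$$|\langle\nabla T_t\Psi,h\rangle|\le e^{-t}|P_zh|\qquad\text{for all }h\in H.$$
The assertion follows from $K_z\le\Psi\le Q_z$ and the identity
$$\int\Psi f\,d\mu=\int\Psi\,d\mu\int f\,d\mu+\int_0^\infty\!\!\int\langle\nabla T_t\Psi,\nabla f\rangle\,d\mu\,dt.\qquad∎$$

**Proposition 6.3.** *Condition (iv) holds for $\nu_\kappa$, with $c(\cdot)$ independent of $\kappa$. Moreover,*
$$\sup_{\kappa,z}\int|P_z\nabla U|^2d\nu_\kappa<\infty.\tag{6.4}$$

*Proof.* Let $g$ be cylindrical with $\|g\|_2=1$. Put $G=\nabla U$ and $f=Z_\kappa^{-1}g^2e^{-U}$, so that $\nabla f\,d\mu=(2g\nabla g-g^2G)\,d\nu$. Proposition 6.2 gives
$$\int(R\Theta_z^2-NU_z)g^2d\nu\le C_R+C\|\nabla g\|_2+\int|P_zG|\,g^2d\nu.\tag{6.5}$$

Fix a cell $z_0$. Let $\omega_z=e^{-b|z-z_0|}$ and $\omega=\sum_z\omega_z\chi_z$. Since $\sum_zD\chi_z=0$, we have $|D\omega|\le Cb\,\omega$ for $b\le1$. We fix $b>0$ so that $|D\omega|\le\omega$. Put
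$$U_\omega=\sum_z\omega_zU_z,\qquad J=\int_{\mathbb R^2}\omega\,(|DG|^2+G^2)\,d\xi,\qquad y^2=\int Jg^2d\nu<\infty.$$

The derivative of $U_\omega$ along $h$ is $\int\kappa\,\omega h\,{:}P'(\phi){:}\,d\xi$, which is also the derivative of $U$ along $\omega h$. Thus $\langle\nabla U_\omega,h\rangle=\langle G,\omega h\rangle$ for all $h\in H$. It follows that
$$\langle\nabla U_\omega,G\rangle=J+\int G\,D\omega\cdot DG\,d\xi\ge\frac J2,\qquad|\nabla U_\omega|^2\le CJ.$$
Gaussian integration by parts then yields
$$\int(NU_\omega)g^2d\nu=\int\langle\nabla U_\omega,2g\nabla g-g^2G\rangle\,d\nu\le Cy\|\nabla g\|_2-\frac{y^2}2.\tag{6.6}$$

We also have $\sum_z\omega_z\le C$ and $\sum_z\omega_z|P_zG|^2\le CJ$. Multiply (6.5) by $\omega_z$, sum over $z$, and add (6.6). This gives
$$R\int\Theta_{z_0}^2g^2d\nu+\frac{y^2}2\le C_R+C\|\nabla g\|_2+Cy\,(1+\|\nabla g\|_2).$$
Consequently
$$R\int\Theta_{z_0}^2g^2d\nu+\frac{y^2}4\le C_R+C\|\nabla g\|_2^2,$$
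where $C$ does not depend on $R$. Dividing by a large $R$ proves (iv) for cylindrical $g$, and Fatou's lemma extends it to $W^{1,2}$. Taking $g=1$ and $R=1$ gives (6.4). ∎

### 6.2. Passing to infinite volume

For a ball $B\subset\mathbb R^2$, let $\mathcal F_B$ be the $\sigma$-algebra generated by the variables $\phi(\psi)$ with $\psi\in C_c^\infty(B)$. We call a function *local* if it is $\mathcal F_B$-measurable for some $B$.

**Proposition 6.4.** *The family $\{\nu_\kappa\}$ is tight. If $\nu_{\kappa_n}\to\nu$ weakly, then $\nu\ll\mu$ on every $\mathcal F_B$, and $\int Y\,d\nu_{\kappa_n}\to\int Y\,d\nu$ for every local $Y$ with $\sup_n\int Y^2d\nu_{\kappa_n}<\infty$.*

*Proof.* Let $\Pi_B$ be the orthogonal projection of $H$ onto the closure of $(1-\Delta)^{-1}C_c^\infty(B)$. It annihilates the functions that vanish on $B$. So $|\Pi_Bh|\le|\psi h|$ for any smooth cutoff $\psi$ equal to $1$ on $B$.

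Let $f=d\nu_\kappa/d\mu$ and $f_B=\mathbb E_\mu[f\,|\,\mathcal F_B]$. Then $\nabla f_B=\mathbb E_\mu[\Pi_B\nabla f\,|\,\mathcal F_B]$. Gross's logarithmic Sobolev inequality for $\mu$, Jensen's inequality and (6.4) give
$$\int f_B\log f_B\,d\mu\le\frac12\int|\Pi_B\nabla U|^2d\nu_\kappa\le C_B,$$
where $C_B$ depends on $B$ only through its radius.

By the entropy inequality and Fernique's theorem, $\int\|\chi_z\phi\|_{H^{-1/2}}^2d\nu_\kappa$ is bounded uniformly in $z$ and $\kappa$. This gives tightness in $X$, by compact embedding.

The entropy bound also makes the densities $f_B$ uniformly integrable. Along $\kappa_n$, every weak limit point in $L^1(\mu)$ is a density of $\nu$ on $\mathcal F_B$. This proves the absolute continuity and the convergence for bounded local $Y$. The general case follows by truncation. ∎

*Proof of Theorem 1.3.* By Subsection 6.1, the measures $\nu_\kappa$ satisfy Hypothesis 1.1 for every $m$, with constants independent of $\kappa$. We show that an infinite volume limit $\nu=\lim\nu_{\kappa_n}$ satisfies it with the same constants. Theorem 1.2 then concludes the proof.

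Define $\Theta_z$ and $\beta_i=\hat e_i+\sum_z\partial_iU_z$ with $\kappa=1$; the sum is finite. These functions and their Malliavin derivatives are local, so they are defined $\nu$-a.e. For large $n$ they coincide with the corresponding functions for $\nu_{\kappa_n}$.

Their moments under $\nu_{\kappa_n}$ are bounded uniformly in large $n$. For $\Theta_z$ this is Proposition 3.1. For $\beta_i$ it follows from (ii), Hölder's inequality and
$$\int\beta_i^{2j}d\nu_{\kappa_n}=(2j-1)\int\beta_i^{2j-2}\partial_i\beta_i\,d\nu_{\kappa_n}.$$
By Proposition 6.4, (1.1) and (iv) pass to the limit for cylindrical functions built on $C_c^\infty(\mathbb R^2)$. Since that space is dense in $X^*$, they hold for all cylindrical functions. Then (iv) holds on $W^{1,2}(X,\nu)$.

It remains to identify the Malliavin derivatives with the derivatives relative to $\nu$. Let $Y\in W^{1,2}(X,\mu;E)$ be $\mathcal F_B$-measurable and bounded, with bounded gradient. Condition $Y$ on finitely many variables $\phi(\psi)$, $\psi\in C_c^\infty(B)$, project onto a finite-dimensional subspace of $E$, and mollify. We obtain $\mathcal F_B$-measurable cylindrical functions that converge to $Y$, together with their gradients, boundedly and in $\mu$-measure. They also converge in $\nu$-measure. So $Y\in W^{1,2}(X,\nu;E)$, with the same gradient.

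Now let $Y$ be $\Theta_z$ or $\nabla^k\beta_i$ with $k\ge0$. Put $M=(\beta_i^2+\sum_{z'}\Theta_{z'}^2)^{1/2}$, where $z'$ runs over a sufficiently large finite set. Then $|\nabla M|\le CM^2$, the function $|Y|+|\nabla Y|$ is bounded by a multiple of a power of $M$, and $M\in\bigcap_qL^q(\nu)$. Apply the preceding paragraph to $\psi(M/j)Y$, with $\psi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and let $j\to\infty$. We find that $Y\in W^{1,2}(X,\nu)$, with its Malliavin gradient. Hence $\beta_i\in W^{m,2}(X,\nu)$ for all $m$, and (ii) and (iii) hold $\nu$-a.e. ∎

## 7. Examples

### 7.1. Convex polynomial weights

Let $\mu$ be a centered Gaussian measure on a separable Banach space $X$. Let $U$ be a continuous convex polynomial of degree $d\ge2$, and $\nu=Z^{-1}e^{-U}\mu$. We check Hypothesis 1.1 for all $m$, with the single operator $P=I$.

The function $W(x)=1+U(x)-U(0)-U'(0)x$ is convex and attains its minimum $1$ at the origin. The polynomial $t\mapsto W(tx)$ takes values in $[1,W(x)]$ on $[0,1]$, so $W(2x)\le CW(x)$. For $\|y\|_X\le W(x)^{1/d}$, convexity gives
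$$1\le W(x+y)\le\tfrac12W(2x)+\tfrac12W(2y)\le CW(x).$$
Markov's inequality on lines and polarization yield $\|W^{(k)}(x)\|\le CW(x)^{1-k/d}$. Integrating these multilinear forms against $\mu$ gives the same bounds for $|\nabla^kW|$ and, when $k=2$, for the trace. Thus (ii) and (iii) hold with $\Theta=W^{1/2-1/d}$.

With $N$ the number operator of $\mu$, convexity also gives
$$NW=W'(x)x-\operatorname{Tr}\nabla^2W\ge W/2-C.$$
Since $\nabla U-\nabla W$ is constant, for cylindrical $g$ we have
$$\int(NW)g^2d\nu=\int\langle\nabla W,2g\nabla g-g^2\nabla U\rangle\,d\nu\le C\|g\|_{1,2}^2.$$
Condition (iv) follows, because $\Theta^2\le\varepsilon W+C_\varepsilon$.

So Theorem 1.2 and Remark 5.5 apply to every such weight, for instance to $U(x)=\int_0^1x(t)^4dt$ on the classical Wiener space. In particular, the $H$-Lipschitz continuity of $\nabla U$ is not necessary for the equality $D(L_\nu)=W^{2,2}$. This question was raised in [CF, Remark 6.3].

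### 7.2. Lattice Gibbs measures at any temperature

Let $H=\ell^2(\mathbb Z^n)$ and $X=\{x:\sum_i2^{-|i|}x_i^2<\infty\}$. Suppose that $\sup_i\int|x_i|^qd\nu<\infty$ for all $q$, and that (1.1) holds with
$$\beta_i=a\,x_i^{d-1}+Q_i(x).$$
Here $a>0$, $d\ge4$ is even, and the $Q_i$ are polynomials of degree at most $d-2$ in the variables $x_j$, $|j-i|\le r$, with uniformly bounded coefficients. This covers the tempered Gibbs measures of the lattice $\phi^4$ model. It also covers Hamiltonians such as $\sum_ix_i^6-\sum_{i\sim j}x_i^2x_j^2$, whose Hessian is unbounded from below.

Let $P_i$ be the coordinate projections and put
$$\Theta_i=\Big(1+\sum_{|j-i|\le r}x_j^2\Big)^{(d-2)/4}.$$
For $k\ge1$ we have $|\nabla^k\beta_i|\le C\Theta_i^2$, and $\nabla^k\beta_i$ is orthogonal to $\nabla^k\beta_j$ when $|i-j|>2r$. Together with $|\nabla\Theta_i|\le C\Theta_i$, this gives (i)–(iii).

For cylindrical $g$, formula (1.1) gives
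$$\int x_j\beta_jg^2d\nu=\int(g^2+2x_jg\,\partial_jg)\,d\nu\le\int\big((1+x_j^2)g^2+|\partial_jg|^2\big)d\nu.$$
Multiply by $2^{-|i-j|}$, sum over $j$, and absorb the terms of lower degree by Young's inequality. We get
$$\sum_j2^{-|i-j|}\int x_j^dg^2d\nu\le C\|g\|_{1,2}^2,$$
which implies (iv). Theorem 1.2 therefore holds for all orders and all $1<p<\infty$, with the same constants for all these Gibbs measures of a given Hamiltonian.
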